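\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title[Cutoff for quantum asymmetric exclusion processes]
{Cutoff and Liouvillian gap of one-dimensional quantum asymmetric
exclusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the quantum asymmetric exclusion process on a segment,
with any bounded, finite-range, particle-conserving Hamiltonian, has a
Liouvillian gap bounded below uniformly in the volume, and a cutoff in
trace distance at a time which does not depend on the Hamiltonian.
\end{abstract}

\maketitle

\section{Introduction}

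The time needed by an interacting open quantum system to reach its
steady state is poorly understood when detailed balance fails. Sharp
answers, in the form of a cutoff, have been obtained for generators
made of independent or commuting pieces \cite{krw} and for quadratic
fermions \cite{ver}.

This article answers the question for the quantum asymmetric exclusion
process on a closed segment. In this dynamics, introduced by Temme,
Wolf and Verstraete \cite{twv}, hard-core particles hop incoherently
with a drift, and also evolve under a Hamiltonian which conserves their
number. Without the Hamiltonian the generator is integrable \cite{ep},
and diagonal states follow the classical exclusion process. The mixing
time of the latter is linear in the length \cite{bbhm}. Labb\'e and
Lacoin \cite{ll} proved cutoff, and Bufetov and Nejjar \cite{bn} found
the profile. These works use monotone couplings, the explicit reversible
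measure or a Hecke algebra. None of these tools is available once a
Hamiltonian is added.

Two questions from physics lead to this problem. The first is the
Liouvillian skin effect. Haga, Nakagawa, Hamazaki and Ueda \cite{hnhu}
observed, in a one-particle model, that asymmetric incoherent hopping
makes the relaxation time diverge while the gap stays open. One wishes
to know whether this persists with many interacting particles. The
second is whether coherent motion alters transport on large scales.
Simulations for the XX and XXZ Hamiltonians suggest that it does not
\cite{twv,llxp}. The rigorous bounds of \cite{ad} for such chains
concern diffusion in stationary states.

We show that the gap stays open and that cutoff occurs at the classical
time. The Hamiltonian need not be small, integrable or translation
invariant. To our knowledge, even the order of the mixing time was not
known in this setting.

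The proof constructs a Lyapunov operator from exponentials of the height
function. For the classical process and one value of the exponent, these
variables solve a linear equation. This is G\"artner's microscopic
Cole-Hopf transformation \cite{g}. The Hamiltonian destroys the
equation, but we show that for small exponents a linear operator
inequality survives, with asymptotically the right rate.

The inequality comes from a relative entropy in which each block of
sites is weighted by its exponential variable. We realize this weighted
entropy as a positive combination of von Neumann relative entropies of
intervals. Its derivative contains the expression which appears in
Tartar's compensated compactness argument \cite{t}, and which has a sign
because the flux is concave. For conservation laws, the fact that a
single entropy suffices in this situation is due to Panov \cite{p} and
to De Lellis, Otto and Westdickenberg \cite{dow}. The entropy estimates
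are collected in the last section. They are quantum counterparts of the
one-block estimate \cite{gpv} and of the local entropy balance \cite{f}.
Relative entropy was brought to quantum hydrodynamics in \cite{ny}.

\section{Notation and Results}

\subsection{The model}

Fix $p>q>0$, an integer $R\ge1$ and $\Lambda<\infty$, and set
\[
\gamma=p-q\;,\qquad j(u)=\gamma\, u(1-u)\;.
\]
Intervals are intervals of integers. The Hilbert space of the chain
$[1,N]$ is $(\mathbb C^2)^{\otimes N}$, with basis $\ket\eta$,
$\eta\in\{0,1\}^N$. Let $n_x$ be the occupation number of site $x$, and
let
\[
\mc N_B=\sum_{x\in B}n_x\;,\qquad h_x=\mc N_{[1,x]}\;,
\]
with $h_x=0$ for $x\le0$ and $h_x=h_N$ for $x\ge N$. An operator is
\emph{neutral} if it commutes with $h_N$. The operator $V_x$ moves a
particle from $x$ to $x+1$ if $(\eta_x,\eta_{x+1})=(1,0)$, and
annihilates $\ket\eta$ otherwise.

The Hamiltonian is $H=\sum_{x=1}^{N-R}H_x$, where each $H_x$ is
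self-adjoint, neutral, supported in $[x,x+R]$, and $\|H_x\|\le\Lambda$.
It may depend on $N$. The generator is
\begin{gather*}
\mc L\mu=-i[H,\mu]+\sum_{x=1}^{N-1}\mc L_x\mu\;,\\
\mc L_x\mu=p\big(V_x\mu V_x^*-\tfrac12\{V_x^*V_x,\mu\}\big)
+q\big(V_x^*\mu V_x-\tfrac12\{V_xV_x^*,\mu\}\big)\;.
\end{gather*}
By the Jordan-Wigner transformation, the model also describes
interacting spinless fermions. We call $-i[H_x,\cdot]$ and $\mc L_x$ the
\emph{terms} of $\mc L$. Their supports are $[x,x+R]$ and $\{x,x+1\}$.

Let $P_t=e^{t\mc L}$, and denote by $P_t^\dagger$ and $\mc L^\dagger$
the actions on observables. States are density matrices, and
$\mu(X)=\tr(\mu X)$. We write $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$
for the operator, trace and Hilbert-Schmidt norms, and $\omega_u^B$ for
the diagonal product state of density $u$ on $B$.

The current $J_x=-\mc L^\dagger h_x$ is neutral and supported in
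$(x-R,x+R]$. It vanishes on configurations with no particle in this
interval, so that
\begin{equation}\label{cur}
\pm J_x\le C_0\sum_{|y-x|\le R}n_y
\end{equation}
for a constant $C_0=C_0(p,q,R,\Lambda)$. Since $[H,h_x]$ has zero
diagonal, the diagonal part of $J_x$ is
$p\,n_x(1-n_{x+1})-q\,n_{x+1}(1-n_x)$. In particular,
$\omega_u(J_x)=j(u)$.

\subsection{The classical process}

Consider $k$ particles, $1\le k\le N-1$, and let
\begin{equation}\label{tstar}
t_*=\frac{\big(\sqrt k+\sqrt{N-k}\,\big)^2}{\gamma}
=\min_{0<v<1}\frac{(1-v)k+v(N-k)}{j(v)}\;.
\end{equation}
For $H=0$ and diagonal initial states, cutoff at time $t_*$ is proved in
\cite{ll}. The classical stationary measure is concentrated near the
configuration $\Omega$ in which the last $k$ sites are occupied. Let
$x_*=N-k$, and let $\Pi_r$ be the projection onto the configurations
which agree with $\Omega$ outside $(x_*-r,x_*+r]$.

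\subsection{Relaxation to the stationary state}

We restrict $\mc L$ to operators on the $k$-particle subspace.

\begin{theorem}\label{gap}
There are constants $c>0$ and $C<\infty$, depending only on $p$, $q$,
$R$, $\Lambda$, such that the following holds for all $N$, $k$ and $H$.
The eigenvalue $0$ of $\mc L$ is simple, every other eigenvalue has real
part at most $-c$, and the stationary state $\pi$ satisfies
\[
\pi(1-\Pi_r)\le Ce^{-cr}\;,\qquad r\ge1\;.
\]
\end{theorem}

Define the distance to stationarity by
\[
d_N(t)=\max_\mu\ \tfrac12\,\|P_t\mu-\pi\|_1\;,
\]
where the maximum is over all $k$-particle states.

\begin{theorem}\label{cutoff}
Let $k=k_N$ satisfy $\min\{k,N-k\}\to\infty$. For every sequence of
Hamiltonians as above and every $\delta\in(0,1)$,
\[
\lim_{N\to\infty}d_N\big((1-\delta)t_*\big)=1\;,\qquad
\lim_{N\to\infty}d_N\big((1+\delta)t_*\big)=0\;.
\]
\end{theorem}

We do not determine the cutoff window. The hypothesis $q>0$ is needed
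only in Proposition \ref{overlap}.

Section \ref{sec3} introduces the Lyapunov operator and states three
propositions, from which both theorems are deduced in Section
\ref{sec4}. The first proposition is proved in Sections \ref{sec5} and
\ref{sec6}, and the other two in Section \ref{sec7}. These proofs use
the entropy estimates of Section \ref{sec8}.

\section{Exponential height variables}\label{sec3}

If $H=0$ and $e^\theta=p/q$, then
$\mc L^\dagger e^{\theta h_x}=p\,e^{\theta h_{x-1}}
+q\,e^{\theta h_{x+1}}-(p+q)e^{\theta h_x}$. We use the same variables
with a small $\theta>0$. Fix $v\in(0,1)$. Let
$\tilde h_x=h_x-(x-x_*)$ be the number of holes in $(x,N]$, and set
\[
\xi_x=e^{\theta v(x_*-x)}\big(e^{\theta h_x}-1\big)\;,\qquad
\tilde\xi_x=e^{\theta(1-v)(x-x_*)}\big(e^{\theta\tilde h_x}-1\big)\;,
\]
\[
\mc W=\sum_{x=1}^{x_*}\xi_x+\sum_{x=x_*}^{N-1}\tilde\xi_x\;.
\]
Exchanging particles with holes and reflecting the chain preserves our
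class of generators. This symmetry exchanges $(\xi,v,k)$ with
$(\tilde\xi,1-v,N-k)$.

We have $\xi_x+e^{\theta v(x_*-x)}
=\tilde\xi_x+e^{\theta(1-v)(x-x_*)}$ and $h_x\le\min\{x,k\}$. Hence
\begin{equation}\label{xi}
\xi_x\le\tilde\xi_x+e^{\theta(x-x_*)}\quad(x\ge x_*)\;,\qquad
\|\mc W\|\le N e^{\theta[(1-v)k+v(N-k)]}\;.
\end{equation}
A particle at a site $x\le x_*-r$ forces $\xi_x\ge\theta e^{\theta vr}$,
and similarly for holes. Thus
\begin{equation}\label{tight}
1-\Pi_r\le\theta^{-1}e^{-\theta\min\{v,1-v\}r}\,\mc W\;.
\end{equation}

The main estimate is the following operator inequality. The constants
in this proposition and in the next one do not depend on $N$, $k$, $H$.

\begin{proposition}\label{drift}
For $v\in(0,1)$ and $0<\epsilon<j(v)$ there exist $\theta>0$, $T\ge1$
and $B<\infty$ such that
\[
P_T^\dagger\mc W\le e^{-\theta T[j(v)-\epsilon]}\,\mc W+B\;.
\]
\end{proposition}

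The second result plays the role of a Doeblin condition.

\begin{proposition}\label{overlap}
Given $v$, $\theta$ and $A<\infty$, there exists $c>0$ such that
$\|P_1\mu-P_1\mu'\|_1\le2-c$ for all states with
$\mu(\mc W)\le A$ and $\mu'(\mc W)\le A$.
\end{proposition}

The third one says that some particle lags behind until time $t_*$.

\begin{proposition}\label{slow}
Assume that $k\le N/2$ and $k\to\infty$, and fix $\delta\in(0,1)$. Start
from the configuration in which $[1,k]$ is occupied. The probability of
finding a particle in $[1,x_*-\delta N/64]$ at time $(1-\delta)t_*$
tends to $1$.
\end{proposition}

\section{Proof of Theorems \ref{gap} and \ref{cutoff}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{gap}]
We adapt the proof of Harris' theorem given by Hairer and Mattingly
\cite{hm}. Fix $v$ and $\epsilon$, take $\theta,T,B$ from Proposition
\ref{drift}, and let $\alpha=e^{-\theta T[j(v)-\epsilon]}$ and
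$A=4(B+1)/(1-\alpha)$. For small $\tau>0$ let $S=(1+\tau\mc W)^{1/2}$
and $\|X\|_S=\|SXS\|_1\ge\|X\|_1$.

Let $X\ne0$ be self-adjoint and traceless. The positive operators
$X_\pm=S^{-1}(SXS)_\pm S^{-1}$ satisfy $X=X_+-X_-$. They have the same
trace, which we normalize to $1$. Then $\|X\|_S=2+\tau w$, where
$w=X_+(\mc W)+X_-(\mc W)$. If $w\ge A$, Proposition \ref{drift} gives
\[
\|P_TX\|_S\le2+\tau(\alpha w+2B)\le2+\tau w\,(1+\alpha)/2\;.
\]
Suppose that $w\le A$. Since $(S-1)^2\le\tau\mc W$, every state $\nu$
satisfies
$\|S\nu S-\nu\|_1\le2[\tau\nu(\mc W)]^{1/2}+\tau\nu(\mc W)$.
Apply this to $\nu=P_TX_\pm$. As $P_t$ contracts the trace norm,
Proposition \ref{overlap} gives
$\|P_TX\|_S\le2-c+C\sqrt\tau\le2-c/2$ for small $\tau$.

In both cases $\|P_TX\|_S\le\alpha'\|X\|_S$, with $\alpha'<1$
independent of $N$, $k$, $H$. This proves the assertions on the
spectrum. Proposition \ref{drift} gives $\pi(\mc W)\le B/(1-\alpha)$,
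and the last assertion follows from \eqref{tight}.
\end{proof}

The same contraction shows that, for every state $\mu$,
\begin{equation}\label{harris}
\|P_t\mu-\pi\|_1\le Ce^{-ct}\,[1+\mu(\mc W)]\;,
\end{equation}
with constants which now depend also on $v$ and $\epsilon$.

\begin{proof}[Proof of Theorem \ref{cutoff}]
By symmetry, and by passing to subsequences, we may assume that
$k\le N/2$ and that $k/N$ converges. The event in Proposition \ref{slow}
has vanishing probability under $\pi$, by Theorem \ref{gap}. This gives
the first limit.

By \eqref{tstar} and $t_*\ge N/\gamma$, we can fix $v$ and $\epsilon$
such that, for large $N$,
\[
\frac{(1-v)k+v(N-k)}{j(v)-\epsilon}\le(1+\delta/4)\,t_*\;.
\]
By \eqref{xi}, for large $N$ there is an integer $m$ with
$mT\le(1+\delta/2)t_*$ and $\alpha^m\|\mc W\|\le1$. Iterating
Proposition \ref{drift} gives
$P_{mT}^\dagger\mc W\le1+B/(1-\alpha)$. By \eqref{harris},
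$d_N((1+\delta)t_*)\le Ce^{-c\delta t_*/2}$.
\end{proof}

\section{Proof of Proposition \ref{drift}}\label{sec5}

We take $\theta=K/T$, where $K\ge1$ is fixed first and the integer $T$
is then taken large. From now on, $C_0$ denotes constants which depend
only on $p,q,R,\Lambda,v$. Constants $C$, and the symbols $O$ and $o$,
may depend on $K$ as well. Let $r=R\lceil c_*T\rceil$, where
$c_*\ge2(\gamma+1)$ is a large constant depending only on
$p,q,R,\Lambda$.

We first localize the problem by a bound of Lieb-Robinson type
\cite{lr}.

\begin{lemma}\label{LR}
Let $g$ be nonnegative and nondecreasing. Let $F$ be the evolution of
$g(h_x)$, during time $T$, under the terms supported in $(x-r,x+r]$.
Then
\[
\pm\big(P_T^\dagger g(h_x)-F\big)\le
\sum_{m\ge r/R}e^{-m}\,g(h_{x+(m+1)R})\;.
\]
\end{lemma}

\begin{proof}
Let $\mc K_m$ be the sum of the adjoints of the terms supported in
$U_m=(x-mR,x+mR]$. Set $F_m(t)=e^{t\mc K_m}g(h_x)$ and
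$G_m=F_{m+1}-F_m$. For $m\ge1$, $F_{m-1}(t)$ lies in the algebra
generated by $h_{x-(m-1)R}$ and by the operators supported in $U_{m-1}$.
Each term of $\mc K_{m+1}-\mc K_m$ is built from neutral operators
supported on one side of $U_{m-1}$, so it annihilates $F_{m-1}(t)$. By
Duhamel's formula,
\[
G_m(t)=\int_0^te^{(t-t')\mc K_{m+1}}(\mc K_{m+1}-\mc K_m)\,
G_{m-1}(t')\,dt'\;.
\]
Fix $m$. All the operators entering $G_0,\dots,G_m$ commute with
$h_{x+(m+1)R}$. On the subspace where this height equals $n$ we have
$\|G_0\|\le g(n)$, and by iteration $\|G_m(T)\|\le g(n)(C_0T)^m/m!$.
This is at most $g(n)e^{-m}$ for $m\ge c_*T$. It remains to sum over $m$.
\end{proof}

The next result is the local form of Proposition \ref{drift}. It holds
for any number of particles, which is essential, since $\mc W$ must
detect a single particle left behind.

\begin{proposition}\label{local}
Consider a chain of length $L=z+3r$, where $1\le z\le r$. Let $\mu_0$ be
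a state with $k\ge0$ particles, all in $[1,z+r]$, and let
$\mu_t=P_t\mu_0$. Let $\beta\in(0,1]$, with $\beta=1$ if $z<r$, and set
\[
\zeta_y=e^{\theta v(z-y)}\big(e^{\theta h_y}-\beta\big)\;,\qquad
\Sigma=\frac1T\sum_{y=1}^L\mu_0(\zeta_y)\;.
\]
There is $T_0$, depending only on $K,p,q,R,\Lambda,v$, such that for
$T\ge T_0$,
\[
\mu_T(\zeta_z)\le C_0K^2e^{-Kj(v)}\,\Sigma\;.
\]
\end{proposition}

Keeping only the sites $y\in(z+r,z+2r]$ in the sum, we see that
\begin{equation}\label{Sigma}
\Sigma\ge e^{-2\theta r}\big(e^{\theta k}-\beta\big)\;.
\end{equation}

\begin{proof}[Proof of Proposition \ref{drift}]
Fix $1\le x\le N-3r$, and let $U=(x-r,x+r]\cap[1,N]$. Let $F$ be as in
Lemma \ref{LR}, with $g(n)=e^{\theta n}-1$. This operator commutes with
$\mc N_U$ and with the number $l$ of particles to the left of $U$. For
given $l$, the operator $e^{-\theta l}F$ acts on $U$ only. It is the
evolution in $U$ of $e^{\theta\mc N_{U\cap[1,x]}}-\beta$, where
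$\beta=e^{-\theta l}$.

Take any state on $U$ with a fixed number of particles. Attach $2r$ empty
sites to the right of $U$, with hopping terms and no Hamiltonian. We are
then in the setting of Proposition \ref{local}, with $z=\min\{x,r\}$. By
Lemma \ref{LR} in this auxiliary chain and by \eqref{Sigma}, the
expectation of $e^{-\theta l}F$ differs from $\mu_T(\zeta_z)$ by at most
$2e^{-r/R+2\theta r}\Sigma$. It is therefore at most
$C_0K^2e^{-Kj(v)}\Sigma$ for large $T$.

Since the state is arbitrary, this is an operator inequality. Putting
particles back in the attached sites only increases its right hand side.
Applying Lemma \ref{LR} in the original chain, we obtain
\[
P_T^\dagger\xi_x\le\frac{C_0K^2e^{-Kj(v)}}{T}\sum_{|y-x|\le3r}\xi_y
+\sum_{m\ge r/R}e^{-m/2}\,\xi_{\min\{x+(m+1)R,N\}}\;.
\]
If $N-3r<x\le x_*$, then $k$ and $x_*-x$ are at most $3r$. These values
of $x$ contribute a bounded amount to $P_T^\dagger\mc W$.

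Sum over $x\le x_*$, and use \eqref{xi} for the terms $\xi_y$ with
$y>x_*$. For large $T$, the scalars $e^{\theta(y-x_*)}$ add up to a
constant independent of $N$. Adding the symmetric estimate for
$\tilde\xi$, we get
\[
P_T^\dagger\mc W\le\big[C_0K^2e^{-Kj(v)}+o(1)\big]\,\mc W+B(K,T)\;.
\]
Choose $K$ with $2C_0K^2\le e^{\epsilon K}$, and then $T$ large.
\end{proof}

\section{Proof of Proposition \ref{local}}\label{sec6}

We introduce the notation used in the rest of the article. For
$u\in[0,1]$ let
\begin{gather*}
s(u)=u\log\frac uv+(1-u)\log\frac{1-u}{1-v}\;,\\
f(u)=\int_v^us'(w)j'(w)\,dw=s'(u)j(u)-\gamma(u-v)\;.
\end{gather*}
Both functions are H\"older continuous with exponent $1/2$. Moreover,
$s(u)\ge2(u-v)^2$ and $|f|\le\gamma s$.

Given an integer $\ell\ge4R$, let $x_i=i\ell$, $B_i=(x_{i-1},x_i]$ and
$u_i=\mc N_{B_i}/\ell$. Set $I_{a,b}=B_a\cup\dots\cup B_b$. For $i\ge3$
let $\Delta_i=I_{i-2,i}$ and $\bar u_i=\mc N_{\Delta_i}/(3\ell)$. For a
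state $\mu$ let
\[
D_x(\mu)=\big\|[V_x,\sqrt\mu\,]\big\|_2^2\;,
\]
and let $\mc D_i$ be the sum of $D_x(\mu)$ over the bonds contained in
$(x_{i-3},x_{i+1}]$.

Denote by $\mu_I$ the marginal of $\mu$ on $I$. If $W>0$ is supported
outside $I$, let $\sigma_I^W$ be the state on $I$ defined by
$\sigma^W_I(X)=\mu(WX)/\mu(W)$. We call $W$ \emph{admissible} if
$W\ge\ell^{-50}\|W\|$. In this case, for faithful $\mu$, operator
monotonicity of the logarithm gives
\begin{equation}\label{logs}
\|\log\sigma_I^W-\log\mu_I\|\le50\log\ell\;.
\end{equation}

\begin{lemma}\label{signs}
Let $g(u)=j(u)s(u)-uf(u)$. For all $u\in[0,1]$,
\[
[j(u)-j(v)]\,s(u)\ge(u-v)f(u)\;,\qquad g(u)\ge0\;,\qquad
\gamma u(u-2v)\le C_0\,g(u)\;.
\]
\end{lemma}

\begin{proof}
The first inequality is Chebyshev's integral inequality for the
increasing function $s'$ and the decreasing function $j'$. For $u\ne v$,
let $w$ be the barycenter of the interval between $u$ and $v$ with
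weight $|s'|$. Then $f(u)=\gamma(1-2w)s(u)$, and
$g(u)=\gamma\,u\,s(u)(2w-u)$. If $u<v$, then $w\ge u$. If $u>v$, then
$2w-u\ge v$. Hence $g\ge0$, and $g(u)\ge2v^3\gamma u$ for $u\ge2v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
If $k=0$, either both sides vanish, or $z=r$ and the sites $y\le T$ give
$\Sigma\ge e^{Kj(v)}(1-\beta)$. Assume that $k\ge1$, and let
\[
\varrho=1-\beta+k/T\;,\qquad \ell=\lfloor T^{1/10}\rfloor\;.
\]
By \eqref{Sigma}, $T^{-1}\le\varrho\le C\Sigma$, so errors of size
$o(\varrho)$ are harmless. We may thus replace $\beta$ by
$\min\{\beta,1-T^{-3}\}$, and mix $\mu_0$ with a fraction $e^{-T}$ of the
maximally mixed state. Then $\mu=\mu_t$ is faithful for all $t$.

\smallskip\noindent\emph{Step 1. The error term.}
By \eqref{cur}, $\mc L^\dagger\sum_ye^yn_y\le C_0\sum_ye^yn_y$. Hence
$\mu_t(n_L)\le(k+1)e^{-T}$ for $t\le T$, if $c_*$ is large. The von
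Neumann entropy of $\mu_t$ is at most $k\log L+1$. By Lemma \ref{prod},
\[
\int_0^T\sum_xD_x(\mu_t)\,dt\le Ck\log T\;.
\]
Among the indices $i$ with $z+r\le x_i\le z+2r$, let $M$ minimize
$\int_0^T\mc D_i\,dt$. Set
\[
\mc E(t)=\ell^{-1/5}\varrho+\frac{\ell^6}T\sum_xD_x(\mu_t)
+\ell^5\,\mc D_M\;.
\]
Then
\begin{equation}\label{err}
\int_0^T\mc E\,dt\le\varrho\,\big(\ell^{-1/5}T+C\ell^6\log T\big)
=o(T\varrho)\;.
\end{equation}

\smallskip\noindent\emph{Step 2. The weights.}
Choose $\lambda\le C_0$ with $\lambda K\ge3\theta r+\gamma K$. Let
$\psi(w)=(1+e^{\lambda w})^{-1}$, and define
\begin{gather*}
\chi(t,y)=\psi\big(\theta[y-z-\gamma(T-t)]\big)\,
\psi\big(\theta[z-y-\gamma(T-t)]\big)\;,\\
\phi(t,y)=\chi(t,y)\,e^{\theta v(z-y)+\theta j(v)t}\;.
\end{gather*}
These functions satisfy
\begin{equation}\label{chi}
\partial_t\chi+\gamma|\partial_y\chi|\le0\;,\qquad
|\partial_y\log\phi|\le(\lambda+1)\theta\;.
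\end{equation}
For $1\le i\le M$ let
\[
Z_i=\phi(t,x_i)\big(e^{\theta h_{x_{i-2}}}-\beta\big)\;,\qquad
Y(t)=\ell\sum_{i=1}^M\mu_t(Z_i)\;,
\]
and let $Z_0=0$. We shall use repeatedly that $\mu(Z_i)\le C\varrho$ and
$(\ell/T)\sum_i\mu(\bar u_i)\le C\varrho$.

If $|x_i-z|\ge r/2$, then $\chi(t,x_i)\le e^{-\lambda K}$, and
\eqref{Sigma} gives $\mu(Z_i)\le2\Sigma$. If $z<r$, then $Z_1$ and $Z_2$
are $O(T^{-3})$. In all cases, for large $T$,
\begin{equation}\label{bdry}
\mu(Z_1+Z_2+Z_M)\le C_0\Sigma\;.
\end{equation}

Let $\kappa=e^{-(\lambda+2)\theta\ell}$ and $m_a=Z_a-\kappa Z_{a-1}$.
Since $h_x$ increases with $x$, \eqref{chi} gives
$m_a\ge(1-e^{-\theta\ell})Z_a$. The operators $Z_a$ and $m_a$ are
admissible and supported in $[1,x_{a-2}]$. Moreover, $m_1\le C$ and
$\|m_a\|\le C\ell/T$ for $a\ge2$.

Set $c_b=1-\kappa$ for $b<M$, $c_M=1$, and $w_{a,b}=\kappa^{b-a}c_b$ for
$1\le a\le b\le M$. Then
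\begin{equation}\label{sums}
\sum_{b\ge a}w_{a,b}=1\;,\qquad \sum_{a\le b}w_{a,b}\,m_a=c_bZ_b\;,
\qquad\sum_{a,b:\,a\le i\le b}w_{a,b}\,m_a=Z_i\;.
\end{equation}
In particular, $\sum_a\mu(m_a)=\sum_bc_b\,\mu(Z_b)\le C\varrho$.

\smallskip\noindent\emph{Step 3. The weighted entropy.}
Let $G_{a,b}=\log\sigma_I^{m_a}-\log\omega_v^I$, where $I=I_{a,b}$, and
let $G_{b+1,b}=0$. Define
\[
Q(t)=\sum_{a\le b}w_{a,b}\,\mu(m_aG_{a,b})\;.
\]
The ratio $\mu(m_aG_{a,b})/\mu(m_a)$ is a relative entropy, so it lies
in $[0,C_0|I_{a,b}|]$. By \eqref{sums},
\begin{equation}\label{QY}
0\le Q\le C_0Y\;.
\end{equation}
For any operators $X_a$ with $X_0=0$, a summation by parts in $a$ gives
\begin{equation}\label{parts}
\sum_{a\le b}w_{a,b}\,\mu\big([X_a-\kappa X_{a-1}]G_{a,b}\big)
=\sum_{a\le b}w_{a,b}\,\mu\big(X_a[G_{a,b}-G_{a+1,b}]\big)\;.
\end{equation}
By \eqref{logs}, $G_{a,b}-G_{a+1,b}$ differs by $O(\log\ell)$ in norm
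from the operator $\Theta_{a,b}$ of Lemma \ref{cond}. That lemma, with
$X_a=Z_a$, gives
\begin{equation}\label{Q}
Q=\ell\sum_{i=3}^M\mu\big(Z_i\,s(u_i)\big)+O(T\mc E)\;.
\end{equation}

We now differentiate $Q$. Write $\dot X=(\partial_t+\mc L^\dagger)X$,
and let $\mc L_I$ be the sum of the terms whose support meets $I$. No
term meets both $I_{a,b}$ and the support of $m_a$. The derivative of
$\tr[\sigma\log(\sigma/\tr\sigma)]$ in the direction $\sigma'$ is
$\tr[\sigma'\log(\sigma/\tr\sigma)]$. Therefore,
\[
Q'=\sum_{a\le b}w_{a,b}\,\mu(\dot m_aG_{a,b})
+\sum_{a\le b}w_{a,b}\tr\big[m_a(\mc L_{I_{a,b}}\mu)\,G_{a,b}\big]\;.
\]

To the first sum apply \eqref{parts} with $X_a=\dot Z_a$. For $a\le2$,
$\dot Z_a$ is a scalar of order $\varrho/T$. For $a\ge3$ we have, as in
\eqref{cur},
\[
\pm\dot Z_a\le W_a:=\frac CT\Big(Z_a+\sum_{|y-x_{a-2}|\le R}n_y\Big)\;.
\]
The operators $W_a$ and $2W_a+\dot Z_a$ are admissible. By Lemma
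\ref{repl}, $\mu(W_a)\le CT^{-1}[\varrho+\mu(\bar u_a)+\ell^5\mc D_a]$.
Applying Lemma \ref{cond} to both operators, we find that the first sum
equals $\ell\sum_{i\ge3}\mu(\dot Z_i\,s(u_i))+O(\mc E)$.

To the second sum apply Lemma \ref{flux}. The errors add up to
$O(\mc E)$, because $c_b\le C\ell/T$ for $b<M$ and $\sum_a\|m_a\|\le C$.
By \eqref{sums}, the main terms add up to
$\sum_i\mu([m_i-c_iZ_i]f(u_i))$, plus at most $C_0\mu(Z_1)$ from $a=1$.
For $i<M$ we have $m_i-c_iZ_i=\kappa(Z_i-Z_{i-1})$. With \eqref{bdry},
\begin{equation}\label{dQ}
Q'\le\sum_{i=3}^M\mu\big(\ell\dot Z_i\,s(u_i)
+\kappa[Z_i-Z_{i-1}]f(u_i)\big)+C_0\Sigma+C\mc E\;.
\end{equation}

\smallskip\noindent\emph{Step 4. Two differential inequalities.}
For $i\ge3$ let $\hat Z_i=\phi\,(e^{\theta h_{x_{i-3}}}-\beta)\ge0$,
which is supported outside $\Delta_i$. Here and below, $\phi$ and $\chi$
are evaluated at $(t,x_i)$. By Taylor's formula,
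\begin{equation}\label{taylor}
\begin{split}
\dot Z_i&=(\partial_t\log\phi)\,\hat Z_i
-\theta(\hat Z_i+\beta\phi)\,J_{x_{i-2}}+\mc R_i\;,\\
\frac{Z_i-Z_{i-1}}\ell&=(\partial_y\log\phi)\,\hat Z_i
+\theta(\hat Z_i+\beta\phi)\,u_{i-2}+\mc R_i'\;.
\end{split}
\end{equation}
The remainders commute with $u_i$ and lie between
$\pm C\ell^2T^{-2}(\hat Z_i+\bar u_i)$. Indeed, the error in the
expansion of $e^{\theta h}$ has norm $O(\ell T^{-2})$ and vanishes when
$\Delta_i$ is empty. The remainders thus contribute $O(\mc E)$ to
\eqref{dQ}, as does the replacement of $\kappa$ by $1$.

By Lemma \ref{repl}, at a further cost $O(\mc E)$ we may replace
$J_{x_{i-2}}$ by $j(\bar u_i)$, and $u_{i-2}$, $u_i$ by $\bar u_i$. With
$u=\bar u_i$, the $i$-th operator in \eqref{dQ} becomes $\ell$ times
\[
-\theta\hat Z_i\big\{[j(u)-j(v)]s(u)-(u-v)f(u)\big\}
+\hat Z_i\,\frac{s(u)\partial_t\chi+f(u)\partial_y\chi}{\chi}
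-\theta\beta\phi\,g(u)\;.
\]
The first two terms are nonpositive, by Lemma \ref{signs} and
\eqref{chi}. Hence
\begin{equation}\label{ineq1}
Q'+\mc G\le C_0\Sigma+C\mc E\;,\qquad\text{where}\quad
\mc G=\theta\beta\ell\sum_{i=3}^M\phi(t,x_i)\,\mu\big(g(\bar u_i)\big)
\ge0\;.
\end{equation}

Next, by \eqref{bdry}, adding a telescopic sum gives
\[
Y'\le\sum_{i=3}^M\mu\big(\ell\dot Z_i+j'(v)[Z_i-Z_{i-1}]\big)
+C_0\Sigma+C\mc E\;.
\]
After the same replacements, the $i$-th operator becomes $\ell$ times
\[
\theta\gamma\,\hat Z_i\,(u-v)^2
+\hat Z_i\,\frac{\partial_t\chi+j'(v)\partial_y\chi}{\chi}
+\theta\beta\phi\,\gamma u(u-2v)\;.
\]
The middle term is nonpositive. By \eqref{Q} and Lemma \ref{repl},
$\ell\sum_i\mu(\hat Z_is(\bar u_i))=Q+O(T\mc E)$. Using
$(u-v)^2\le s(u)$ and Lemma \ref{signs}, we get
\begin{equation}\label{ineq2}
Y'\le C_0\,(\theta Q+\mc G+\Sigma)+C\mc E\;.
\end{equation}

\smallskip\noindent\emph{Step 5. Conclusion.}
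At time $0$, $Z_i\le\zeta_y$ for $y\in B_i$, so $Y(0)\le2T\Sigma$. By
\eqref{err}, \eqref{QY} and \eqref{ineq1}, for large $T$ and all
$t\le T$,
\[
Q(t)+\int_0^t\mc G\le C_0T\Sigma\;.
\]
Integrating \eqref{ineq2} gives $Y(T)\le C_0KT\Sigma$.

There are at least $1/(2\theta\ell)$ indices $i$ with $x_{i-2}\ge z$ and
$x_i\le z+1/\theta$. For each of them, at time $T$,
$Z_i\ge C_0^{-1}e^{Kj(v)}\zeta_z$. Therefore
$\mu_T(\zeta_z)\le C_0\theta e^{-Kj(v)}Y(T)$, which proves the
proposition.
\end{proof}

\section{Proof of Propositions \ref{overlap} and \ref{slow}}\label{sec7}

\begin{proof}[Proof of Proposition \ref{overlap}]
Fix $n\ge1$ and let $U=(x_*-n,x_*+n]\cap[1,N]$. Let $\eta$ be a
configuration on $U$ with as many particles as the restriction
$\Omega_U$. It contains a particle and a hole. Hence there is a sequence
of hops from $\eta$ to $\Omega_U$ which uses every bond of $U$. Let
$X_\eta$ be the corresponding product of operators $V_x$, $V_x^*$. The
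first hop touching a site fixes the initial value at that site, so
$X_\eta=\ket{\Omega_U}\bra\eta\otimes1$.

The positive operator $\nu_0=\sum_\eta X_\eta\mu X_\eta^*$ has trace at
most $1$, and $\bra\Omega\nu_0\ket\Omega=\mu(\Pi_n)$. By \eqref{tight},
we can choose $n$ so that $\|\nu_0-\ket\Omega\bra\Omega\|_1\le1/8$
whenever $\mu(\mc W)\le A$.

Let $G=-iH-\frac12\sum_x(pV_x^*V_x+qV_xV_x^*)$, so that
$\|e^{tG}\|\le1$. A neutral operator acts as a scalar on an empty or full
interval. After subtracting $\bra\Omega H\ket\Omega$ from $H$, we thus
have $\|G\Pi_{n'}\|\le C(n')$ for every $n'\ge n$.

In the Dyson expansion of $P_t\mu$ all summands are positive. Keep those
whose sequence of jumps is one of the chosen sequences. Since $p,q>0$,
\[
P_t\mu\ge c\,\nu\;,\qquad
\nu=\sum_\eta\operatorname{Av}\big(\tilde X_\eta\,\mu\,\tilde X_\eta^*\big)\;,
\]
with $c=c(n,t)>0$. Here $\tilde X_\eta$ is obtained from $X_\eta$ by
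inserting factors $e^{t_iG}$, with $\sum_it_i=t$, before, between and
after the jumps, and $\operatorname{Av}$ is the average over the $t_i$.
The jumps preserve the range of $\Pi_{n'}$. Removing the inserted factors
one at a time, starting from the right, gives
\[
\|(\tilde X_\eta-X_\eta)\sqrt\mu\,\|_2\le
C(n')\,t+2\,\mu(1-\Pi_{n'})^{1/2}\;.
\]
Choose $n'$ large and then $t\le1$ small, so that
$\|\nu-\nu_0\|_1\le1/8$. If $\nu'$ is built in the same way from $\mu'$,
\[
\|P_t\mu-P_t\mu'\|_1\le(1-c\tr\nu)+(1-c\tr\nu')+c\,\|\nu-\nu'\|_1
\le2-c\;.
\]
The left hand side does not increase with $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slow}]
Let $\epsilon=\delta/32$ and $t_1=(1-\delta)t_*$. Let
$y_t=k+2\epsilon N+ct$, where $c$ is defined by
$y_{t_1}=x_*-2\epsilon N$. Set $j_*=\max_{0\le u\le1}\{j(u)-cu\}$. By
\eqref{tstar}, $t_*j(u)\le k+u(N-2k)$, so that
\[
t_1[j(u)-cu]\le(1-\delta)k-\delta u(N-2k)+4\epsilon Nu\;.
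\]
Considering separately $k\le N/4$ and $k>N/4$, we get
$t_1j_*\le(1-\delta/2)k$.

Fix $\ell$. Let $\vartheta$ be a fixed smooth probability density
supported in $(-1,1)$, rescaled to $(-\epsilon N,\epsilon N)$. Define
\[
\phi_i(t)=\int_{x_{i-3}}^{x_{i-2}}\vartheta(y-y_t)\,dy\;,\qquad
X_t=1-\frac{t\,j_*}k-\frac1k\sum_i\phi_i(t)\,h_{x_{i-2}}\;.
\]
Then $\sum_i\phi_i=1$, $\phi_i\le C\ell/N$, and $X_0=0$ on the initial
configuration. A summation by parts gives
$\partial_tX=-k^{-1}\sum_i\phi_i\,(cu_{i-2}+j_*)+O(\ell N^{-2})$.

Let $X^i$ be obtained from $X$ by replacing $h_{x_{i-2}}$ and
$h_{x_{i-1}}$ by $h_{x_{i-3}}$. It commutes with all neutral operators
supported in $\Delta_i$, and $\|X-X^i\|\le C\ell^2/(Nk)$. Let
$\Phi(w)=w_+^2$. For each $i$, expand $\Phi(X)$ around $X^i$ in the terms
of $\mc L^\dagger$ which change $h_{x_{i-2}}$. This gives
\[
(\partial_t+\mc L^\dagger)\Phi(X)
=\frac1k\sum_i\phi_i\,\Phi'(X^i)\big(J_{x_{i-2}}-cu_{i-2}-j_*\big)
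+O\Big(\frac{\ell^3}{Nk^2}+\frac\ell{N^2}\Big)\;.
\]
Apply Lemma \ref{repl}, and use $j(\bar u_i)-c\bar u_i\le j_*$ and
$\ell\sum_i\bar u_i\le k$. By Lemma \ref{prod},
$\int_0^{t_1}\sum_xD_x\,dt\le CN$. We obtain
\[
\mu_{t_1}\big(\Phi(X_{t_1})\big)\le
C\big(\ell^{-1/4}+\ell^6/k+\ell/N\big)\;.
\]
Let $N\to\infty$ and then $\ell\to\infty$. The left hand side tends to
$0$. For large $N$, if $[1,x_*-\epsilon N/2]$ is empty, then
$X_{t_1}=1-t_1j_*/k\ge\delta/2$. This event thus has vanishing
probability.
\end{proof}

\section{Entropy estimates}\label{sec8}

The results of this section hold on a chain of any length $L$, with the
notation introduced at the beginning of Section \ref{sec6}. Blocks are
assumed to lie in the chain. The constants depend only on
$p,q,R,\Lambda,v$.

\begin{lemma}\label{prod}
Let $\sigma$ be a faithful state on an interval containing $x$ and
$x+1$. Then
\[
\tr[(\mc L_x\sigma)\log\sigma]\le\gamma\,\sigma(n_{x+1}-n_x)
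-(p+q)D_x(\sigma)\;.
\]
For every initial state,
\[
(p+q)\int_0^t\sum_xD_x(\mu_{t'})\,dt'\le-\tr(\mu_t\log\mu_t)
+\gamma\int_0^t\mu_{t'}(n_L)\,dt'\;.
\]
\end{lemma}

\begin{proof}
In an eigenbasis of $\sigma$, a jump operator $V$ contributes
$\sum_{a,b}|V_{ba}|^2\sigma_a\log(\sigma_b/\sigma_a)$ to the left hand
side. Since
$\sigma_a\log(\sigma_b/\sigma_a)\le\sigma_b-\sigma_a
-(\sqrt{\sigma_a}-\sqrt{\sigma_b})^2$, this is at most
$\sigma([V,V^*])-\|[V,\sqrt\sigma]\|_2^2$. The first assertion follows
from $[V_x,V_x^*]=n_{x+1}-n_x$. Hamiltonian terms do not change the
entropy. Summing over $x$ and integrating gives the second assertion for
faithful initial states, and by continuity for all.
\end{proof}

For an interval $B$, let $\nu_m^B$ be the uniform state on the
configurations of $B$ with $m$ particles. Let $E_B$ be the channel which
measures $\mc N_B$ and, if the result is $m$, replaces the state in $B$
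by $\nu_m^B$.

\begin{lemma}\label{loceq}
Let $B\subset(x_{i-3},x_{i+1}]$ be an interval. Let $W\ge0$ commute with
all neutral operators supported in $B$, and let $X$ commute with $n_y$
for at least one $y\in B$. Then
\[
\big|\tr\big[W^{1/2}XW^{1/2}(\mu-E_B\mu)\big]\big|
\le C\,\|X\|\,\big(\ell^3\,\mc D_i\,\|W\|\,\mu(W)\big)^{1/2}\;.
\]
\end{lemma}

\begin{proof}
Let $\Pi=V_x^*V_x+V_xV_x^*$. The transposition of $x$ and $x+1$ is
$1-\Pi+V_x+V_x^*$, and $(-1)^{n_x+n_{x+1}}=1-2\Pi$. By the Leibniz rule,
the commutator of either operator with $\sqrt\mu$ has Hilbert-Schmidt
norm at most $CD_x^{1/2}$.

Let $U$ belong to the group generated by these unitaries, for
$x,x+1\in B$. It is the product of a permutation and of an even number
of signs $(-1)^{n_x}$. It can be written using each generator at most
$|B|$ times. Hence $\|[U,\sqrt\mu]\|_2\le C(\ell^3\mc D_i)^{1/2}$. Put
$\Gamma=U\sqrt\mu\,U^*-\sqrt\mu$, so that
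$U\mu U^*-\mu=\Gamma\,U\sqrt\mu\,U^*+\sqrt\mu\,\Gamma$. Since $U$
commutes with $W$,
\[
\|W^{1/2}(U\mu U^*-\mu)W^{1/2}\|_1\le
2\,\|\Gamma\|_2\,\big(\|W\|\,\mu(W)\big)^{1/2}\;.
\]
Average over $U$. A further average over conjugation by $1$ and
$(-1)^{n_y}$ produces $E_B\mu$. It does not change the expectation of
$W^{1/2}XW^{1/2}$.
\end{proof}

In the next lemma the errors are proportional to the local density or to
the mean of the weight. This allows Proposition \ref{local} to cover
small $k$.

\begin{lemma}\label{repl}
Let $W\ge0$ commute with all neutral operators supported in $\Delta_i$,
and let $F$ be one of the functions $1$, $s$, $f$. Then
\[
\big|\mu\big(W[F(u_i)-F(\bar u_i)]\big)\big|\le
C\big(\ell^{-1/4}\mu(W)+\ell^5\|W\|\mc D_i\big)\;.
\]
Let $(X,\bar X)$ be $(J_{x_{i-2}},j(\bar u_i))$, or
$(u_{i-2},\bar u_i)$, or $(n_y,\bar u_i)$ with $|y-x_{i-2}|\le R$. Then
\[
\big|\mu\big(W[XF(u_i)-\bar XF(\bar u_i)]\big)\big|\le
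C\,\|W\|\big(\ell^{-1/4}\mu(\bar u_i)+\ell^5\mc D_i\big)\;.
\]
\end{lemma}

\begin{proof}
Both brackets commute with $n_{x_i}$. We replace $\mu$ by
$E_{\Delta_i}\mu$, using Lemma \ref{loceq}. In the first case the weight
is $W$. In the second case it is the projection onto
$\{\mc N_{\Delta_i}\ge1\}$, which is at most $3\ell\bar u_i$ and outside
which the bracket vanishes. By Young's inequality, the errors have the
stated size.

It remains to estimate the brackets under $\nu_m^{\Delta_i}$, where only
the diagonal part of $X$ matters. The variance of $u_i$ is at most
$C/\ell$, so the mean of $|F(u_i)-F(\bar u_i)|$ is at most
$C\ell^{-1/4}$. Conditionally on $u_i$, the diagonal part of $X$ has
absolute mean at most $C\bar u_i$. Finally,
$\nu_m^{\Delta_i}(X)=\bar X+O(\bar u_i/\ell)$.
\end{proof}

From now on $\mu$ is faithful. Denote by $S(A|B)_\sigma$ the conditional
von Neumann entropy. We use the Alicki-Fannes inequality \cite{af} in
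the following form, which is a consequence of \cite[Lemma 2]{w}:
\begin{equation}\label{AF}
|S(A|B)_\sigma-S(A|B)_\tau|\le\|\sigma-\tau\|_1\log\dim A+2\log2\;.
\end{equation}

\begin{lemma}\label{cond}
Let $\Theta_{a,b}=\log\mu_{I_{a,b}}-\log\mu_{I_{a+1,b}}
-\log\omega_v^{B_a}$, where the second term is absent if $a=b$. Let $W$
be admissible and supported in $[1,x_{a-1}-1]$. For $a\ge2$,
\[
\big|\mu(W\Theta_{a,b})-\ell\,\mu\big(Ws(u_a)\big)\big|\le
C\ell\,\big(\ell^{-1/5}\mu(W)+\ell^4\|W\|\mc D_a\big)\;.
\]
For $a=1$, the left hand side is at most $C\ell\mu(W)$.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma^W_{I_{a,b}}$. By \eqref{logs},
\[
\frac{\mu(W\Theta_{a,b})}{\mu(W)}
=-S(B_a|I_{a+1,b})_\sigma-\sigma(\log\omega_v^{B_a})+O(\log\ell)\;.
\]
This is $O(\ell)$, which settles the case $a=1$.

For $a\ge2$ let $B=B_a\cup\{x_{a-1}\}$, and define $\tau$ as $\sigma$,
with $E_B\mu$ in place of $\mu$. By Lemma \ref{loceq} with $y=x_{a-1}$,
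$\|\sigma-\tau\|_1\le C(\ell^3\mc D_a\|W\|/\mu(W))^{1/2}$. The state
$\tau$ has the form $\sum_m\nu_m^{B_a}\otimes\tau_m$. Its conditional
entropy differs from $\sum_m\tr(\tau_m)\log\binom\ell m$ by at most
$\log(\ell+1)$. By Stirling's formula,
\[
-S(B_a|I_{a+1,b})_\tau-\tau(\log\omega_v^{B_a})
=\ell\,\tau\big(s(u_a)\big)+O(\log\ell)\;.
\]
The result follows from \eqref{AF} and Young's inequality.
\end{proof}

\begin{lemma}\label{var}
Let $\sigma$, $\tau$ be faithful states with $\sigma\le A\tau$, where
$A\ge3$, and let $\Psi=\log\sigma-\log\tau$. Then $\Psi\le\log A$ and
\[
\sigma(\Psi^2)\le C(\log A)^2\big(\|\sigma-\tau\|_1+A^{-1}\big)\;.
\]
\end{lemma}

\begin{proof}
The first bound is operator monotonicity. For the second we use the
classical distributions of Nussbaum and Szko{\l}a \cite{ns}. Let
$(\sigma_a,e_a)$ and $(\tau_b,e'_b)$ be the eigenvalues and eigenvectors.
Give the pair $(a,b)$ probability $\tau_b|\langle e_a,e'_b\rangle|^2$,
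and let $X=\sigma_a/\tau_b$. Then $\sigma(\Psi^2)=\mathbb E[X\log^2X]$,
and
\[
\mathbb E[X^2]=\tr(\sigma^2\tau^{-1})\le A\;,\qquad
\mathbb E\big[(\sqrt X-1)^2\big]=\|\sqrt\sigma-\sqrt\tau\|_2^2
\le\|\sigma-\tau\|_1\;.
\]
The last step is the Powers-St{\o}rmer inequality \cite{ps}. To
conclude, note that $X\log^2X\le C(\log A)^2(\sqrt X-1)^2$ if
$X\le A^2$, and that $X\log^2X\le4A^{-2}(\log A)^2X^2$ otherwise.
\end{proof}

The last result is a second law for an interval, with the entropy flux
identified at both ends.

\begin{lemma}\label{flux}
Let $I=I_{a,b}$, let $W>0$ be supported in $[1,x_{a-2}]$, and let
$G=\log\sigma_I^W-\log\omega_v^I$. If $a\ge2$,
\[
\tr\big[W(\mc L_I\mu)\,G\big]\le\mu\big(W[f(u_a)-f(u_b)]\big)
+C\ell^{-1/5}\mu(W)+C\ell^4\|W\|(\mc D_a+\mc D_b)\;.
\]
If $a=1$, the same holds with $f(u_a)$ replaced by $\gamma$ and without
$\mc D_a$.
\end{lemma}

\begin{proof}
We may assume that $\mu(W)=1$. Write $\sigma=\sigma_I^W$. The terms
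supported in $I$ conserve $\log\omega_v^I$. By Lemma \ref{prod}, they
contribute at most
\begin{equation}\label{bulk}
\gamma\,\sigma(n_{x_b}-v)-\gamma\,\sigma(n_{x_{a-1}+1}-v)\;.
\end{equation}
Let $\mc K$ be the sum of the terms which cross the right end of $I$.
They are supported in $F\cup F^+$, where $F=(x_b-R,x_b]$ and
$F^+=(x_b,x_b+R]$. Let $\sigma^+=\sigma^W_{I\cup F^+}$. We claim that
\begin{equation}\label{right}
\gamma\,\sigma(n_{x_b}-v)+\tr[(\mc K\sigma^+)G]\le
-\sigma\big(f(u_b)\big)+C\big(\ell^{-1/5}+\ell^4\|W\|\mc D_b\big)\;.
\end{equation}

We first approximate $\sigma^+$ by a state which is a product near the
end point. Let $B'=B_b\setminus F$, let $\pi_l$ be the projection onto
$\{\mc N_{B'}=l\}$, and let $w=(\mc N_{B'}+1)/(\ell+1)$. With $\sigma'$
the marginal of $\sigma$ on $I\setminus F$, set
\[
\tau^+=\sum_l\pi_l\,\sigma'\pi_l\otimes
\omega_{(l+1)/(\ell+1)}^{F\cup F^+}\;,\qquad
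\delta=\|\sigma^+-\tau^+\|_1\;.
\]
We assert that
\begin{equation}\label{delta}
\delta\le C\ell^{-1/2}+C\big(\ell^3\|W\|\mc D_b\big)^{1/2}\;.
\end{equation}
The map $\sigma^+\mapsto\tau^+$ is a channel. By Lemma \ref{loceq}, with
$B=B_b\cup B_{b+1}$ and $y=x_{b+1}$, it is enough to show that
$\delta\le C\ell^{-1/2}$ when $\mu$ is replaced by $E_B\mu$. In that case
$\sigma^+$ is a mixture of products of a state on $I\setminus B_b$ with
a marginal of some $\nu_m^B$. Under $\nu_m^B$, given a configuration
with $l$ particles in $B'$, the law in $F\cup F^+$ is within $C/\ell$ of
the product law of density $(m-l)/(\ell+R)$. The mean distance between
this density and $w$ is at most $C\ell^{-1/2}$. This proves
\eqref{delta}.

Let $\tau$ be the marginal of $\tau^+$ on $I$, and let
$\Psi=\log\sigma-\log\tau$. Then $G$ is the sum of $\Psi$, of
$s'(w)\mc N_F$, and of an operator supported in $I\setminus F$. The last
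one is annihilated by $\mc K^\dagger$, and
$\mc K^\dagger\mc N_F=-J_{x_b}$. Since $|s'(w)|\le C\log\ell$, replacing
$\sigma^+$ by $\tau^+$ gives
\begin{align*}
\gamma\,\sigma(n_{x_b}-v)-\sigma^+\big(s'(w)J_{x_b}\big)
&=\sigma\big(\gamma(w-v)-s'(w)j(w)\big)+O(\delta\log\ell)\\
&=-\sigma\big(f(u_b)\big)+O(\delta\log\ell+\ell^{-1/2})\;,
\end{align*}
where we used $|w-u_b|\le C/\ell$.

We turn to the contribution of $\Psi$. The pinching inequality gives
$\sigma'\le(\ell+1)\sum_l\pi_l\sigma'\pi_l$. We also have
$\sigma\le2^R\sigma'\otimes1$ and $\omega_w^F\ge(\ell+1)^{-R}$. Hence
Lemma \ref{var} applies with $A=2^R(\ell+1)^{R+1}$.

Write $\mc K\sigma^+=X\sigma^++\sigma^+X^*+\sum_VV\sigma^+V^*$, where
$\|X\|\le C$ and $V\in\{\sqrt p\,V_{x_b},\sqrt q\,V_{x_b}^*\}$. By the
Schwarz inequality, the first two terms contribute at most
$C\sigma(\Psi^2)^{1/2}$. Each $V$ is neutral, so it commutes with
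$\tau^+$, and $V\tau^+V^*\le C\tau^+$. Since $0\le\Psi_+\le\log A$,
\begin{align*}
\tr(V\sigma^+V^*\Psi)&\le\tr(V\tau^+V^*\Psi_+)+C\delta\log A\\
&\le C\,\sigma(\Psi_+)+C\delta\log A
\le C\,\sigma(\Psi^2)^{1/2}+C\delta\log A\;.
\end{align*}
By Lemma \ref{var}, \eqref{delta} and $\delta\le2$, all the errors are
bounded by
\[
C\log\ell\,\big\{\ell^{-1/4}+(\ell^3\|W\|\mc D_b)^{1/4}\big\}\;.
\]
As $t^{1/4}\le\ell^{-1/4}+\ell^{3/4}t$ for $t\ge0$, this proves
\eqref{right}.

If $a\ge2$, repeat the argument at the left end, with $F$ the first $R$
sites of $I$, $B'=B_a\setminus F$, $B=B_{a-1}\cup B_a$ and
$y=x_{a-2}+1$. Now $\mc K^\dagger\mc N_F=J_{x_{a-1}}$. The crossing
terms and the second half of \eqref{bulk} thus give $+\sigma(f(u_a))$,
with the corresponding error. If $a=1$, no term crosses the left end,
and the second half of \eqref{bulk} is at most $\gamma$.
\end{proof}

\begin{thebibliography}{99}

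\bibitem{af} R. Alicki, M. Fannes: Continuity of quantum conditional
information. J. Phys. A {\bf 37}, L55--L57 (2004).

\bibitem{ad} D. Ampelogiannis, B. Doyon: Rigorous bound on hydrodynamic
diffusion for chaotic open spin chains. arXiv:2501.07749.

\bibitem{bbhm} I. Benjamini, N. Berger, C. Hoffman, E. Mossel: Mixing
times of the biased card shuffling and the asymmetric exclusion process.
Trans. Amer. Math. Soc. {\bf 357}, 3013--3029 (2005).

\bibitem{bn} A. Bufetov, P. Nejjar: Cutoff profile of ASEP on a segment.
Probab. Theory Related Fields {\bf 183}, 229--253 (2022).

\bibitem{dow} C. De Lellis, F. Otto, M. Westdickenberg: Minimal entropy
conditions for Burgers equation. Quart. Appl. Math. {\bf 62}, 687--700
(2004).

\bibitem{ep} F. H. L. Essler, L. Piroli: Integrability of
one-dimensional Lindbladians from operator-space fragmentation.
Phys. Rev. E {\bf 102}, 062210 (2020).

\bibitem{f} J. Fritz: On the diffusive nature of entropy flow in
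infinite systems: remarks to a paper by Guo-Papanicolau-Varadhan.
Comm. Math. Phys. {\bf 133}, 331--352 (1990).

\bibitem{g} J. G\"artner: Convergence towards Burgers' equation and
propagation of chaos for weakly asymmetric exclusion processes.
Stoch. Process. Appl. {\bf 27}, 233--260 (1988).

\bibitem{gpv} M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan:
Nonlinear diffusion limit for a system with nearest neighbor
interactions. Comm. Math. Phys. {\bf 118}, 31--59 (1988).

\bibitem{hnhu} T. Haga, M. Nakagawa, R. Hamazaki, M. Ueda: Liouvillian
skin effect: slowing down of relaxation processes without gap closing.
Phys. Rev. Lett. {\bf 127}, 070402 (2021).

\bibitem{hm} M. Hairer, J. C. Mattingly: Yet another look at Harris'
ergodic theorem for Markov chains. In: Seminar on Stochastic Analysis,
Random Fields and Applications VI, Progr. Probab. {\bf 63}, 109--117.
Birkh\"auser, 2011.

\bibitem{krw} M. J. Kastoryano, D. Reeb, M. M. Wolf: A cutoff phenomenon
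for quantum Markov chains. J. Phys. A {\bf 45}, 075307 (2012).

\bibitem{ll} C. Labb\'e, H. Lacoin: Cutoff phenomenon for the asymmetric
simple exclusion process and the biased card shuffling. Ann. Probab.
{\bf 47}, 1541--1586 (2019).

\bibitem{lr} E. H. Lieb, D. W. Robinson: The finite group velocity of
quantum spin systems. Comm. Math. Phys. {\bf 28}, 251--257 (1972).

\bibitem{llxp} Y. Liu, D. Li, K. Lu, M. Xu, L. Pan: Kardar-Parisi-Zhang
density hydrodynamics in a coherent XXZ-ASEP Lindbladian.
arXiv:2611.06369.

\bibitem{ny} B. Nachtergaele, H.-T. Yau: Derivation of the Euler
equations from quantum dynamics. Comm. Math. Phys. {\bf 243}, 485--540
(2003).

\bibitem{ns} M. Nussbaum, A. Szko{\l}a: The Chernoff lower bound for
symmetric quantum hypothesis testing. Ann. Statist. {\bf 37},
1040--1057 (2009).

\bibitem{p} E. Yu. Panov: Uniqueness of the solution of the Cauchy
problem for a first order quasilinear equation with one admissible
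strictly convex entropy. Math. Notes {\bf 55}, 517--525 (1994).

\bibitem{ps} R. T. Powers, E. St{\o}rmer: Free states of the canonical
anticommutation relations. Comm. Math. Phys. {\bf 16}, 1--33 (1970).

\bibitem{t} L. Tartar: Compensated compactness and applications to
partial differential equations. In: Nonlinear Analysis and Mechanics:
Heriot-Watt Symposium, vol. IV, 136--212. Pitman, 1979.

\bibitem{twv} K. Temme, M. M. Wolf, F. Verstraete: Stochastic exclusion
processes versus coherent transport. New J. Phys. {\bf 14}, 075004
(2012).

\bibitem{ver} E. Vernier: Mixing times and cutoffs in open quadratic
fermionic systems. SciPost Phys. {\bf 9}, 049 (2020).

\bibitem{w} A. Winter: Tight uniform continuity bounds for quantum
entropies: conditional entropy, relative entropy distance and energy
constraints. Comm. Math. Phys. {\bf 347}, 291--313 (2016).

\end{thebibliography}
\end{document}
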